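\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cj}[1]{\overline{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}

\title[Zeros of polynomials orthogonal over a Jordan curve]{The limiting distributions of the zeros of polynomials orthogonal over a Jordan curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all measures that can be the limiting zero distribution of polynomials orthogonal over a Jordan curve $L$. Nothing is assumed about the curve or about the measure of orthogonality. A limiting distribution either lies on $L$, where it can be arbitrary, or belongs to a one-parameter family built from the meromorphic continuation of the interior conformal map, and every member of this family occurs. We characterize the measures for which a fixed proportion of the zeros stays away from $L$, and find the asymptotic behavior of their polynomials inside $L$. We also show that one interior value of each orthonormal polynomial can be prescribed at will. For the unit circle, these results go back to Mhaskar and Saff, Nevai and Totik, Verblunsky, and Alfaro and Vigil.
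\end{abstract}

\maketitle

\section{Introduction and statements of the results}

Polynomials orthogonal over a closed curve were introduced by Szeg\H{o} \cite{Szego1}, and their behavior outside the curve is by now understood in considerable generality (see \cite[Chap.~XVI]{Szego}, \cite{StahlTotik}, \cite{Widom}). Much less is known inside. Exterior asymptotics determine the potential of a limiting zero distribution only outside the curve, and many measures share the same exterior potential. Which of them actually arise is the subject of this paper.

Let $L$ be a Jordan curve with interior $G$, and let $\sigma$ be a probability measure on $L$ that is \emph{nontrivial}, i.e., has infinite support. Let
\[
p_n(z)=\gamma_nz^n+\cdots,\quad \gamma_n>0,\qquad \int p_n\cj{p_m}\,d\sigma=\delta_{nm},
\]
be its orthonormal polynomials, and let $\nu_n$ be the normalized counting measure of the zeros of $p_n$. We call $\nu$ the \emph{limiting distribution} of the zeros if $\nu_n\to\nu$ in the weak* topology, and a \emph{partial limit} if this holds along a subsequence. The zeros lie in the convex hull of $L$, and by a theorem of Widom \cite{Widom2} only boundedly many lie in any compact set exterior to $L$. Hence every partial limit is a probability measure on $\cj G$.

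For the unit circle there is a complete theory, which rests on the Szeg\H{o} recurrence. Nevai and Totik \cite{NT} proved that $\rho:=\limsup|p_n(0)/\gamma_n|^{1/n}$ is less than $1$ exactly when $\sigma$ is given by a positive analytic weight. Mhaskar and Saff \cite{MS} proved that in this case the uniform distribution on $|z|=\rho$ is a partial limit. Strong asymptotics for analytic weights were found in \cite{MMS}. On the other hand, one zero of each $p_n$ can be prescribed freely \cite{AV}, and for a suitable $\sigma$ every probability measure on the closed disk is a partial limit \cite{SimonTotik}. See \cite{MPS} for recent developments.

On a general curve no such recurrence is available. Mi\~na-D\'iaz \cite{Mina} obtained a convergent expansion of $p_n$ for an analytic curve and a positive analytic weight. From it he derived the limiting distribution when the exterior Szeg\H{o} function has finitely many first singularities, all algebraic and close to $L$. More is known for polynomials orthogonal over $G$ with respect to area. There, Levin, Saff and Stylianopoulos \cite{LSS} related the zeros to the singularities of the reproducing kernel (see also \cite{MSS}). Dragnev and Mi\~na-D\'iaz \cite{DM}, and then Mi\~na-D\'iaz and Wennman \cite{MW}, continued the strong asymptotics into $G$ when the interior conformal map is analytic on $\cj G$.

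Here we find all limiting distributions, for every Jordan curve and every measure on it (Theorem \ref{thm1}). We also extend to general curves the theorems of Nevai and Totik (Theorems \ref{thm2} and \ref{thm3}), of Mhaskar and Saff (Theorem \ref{thm4}, which leaves out one borderline case), and of Alfaro and Vigil (Theorem \ref{thm5}). The results are stated in Subsections \ref{sub2}--\ref{sub4} and proved in Section \ref{proofs}.

\subsection{Preliminaries}
We write $\D$ for the unit disk and $\T$ for the unit circle. Let $\Omega$ be the exterior of $L$ in $\cj\C$. Let $\phi$ map $\Omega$ conformally onto $\{|w|>1\}$ with $\phi(\infty)=\infty$ and $\phi'(\infty)>0$, and put $\psi:=\phi^{-1}$. For $1<R<\infty$ let $G_R$ be the interior of the curve $|\phi|=R$, and set $G_1:=G$, $G_\infty:=\C$. Let $\varphi$ be a conformal map of $G$ onto $\D$. Both $\phi$ and $\varphi$ extend to homeomorphisms of the closures. We denote by $\omega_e$ and $\omega_i$ the images of $d\theta/2\pi$ under $\psi$ and $\varphi^{-1}$. Thus $\omega_e$ is the equilibrium measure of $L$, and $\omega_i$ is harmonic measure at $\varphi^{-1}(0)$.

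\paragraph{Reflections}
Let $\rho_*\in[0,1]$ be the smallest number such that $\varphi$ has a meromorphic continuation to $G_{1/\rho_*}$. If $\rho_*<1$, then $L$ is either analytic or piecewise analytic with corners of interior angles $\pi/m$, $m\in\mathbb N$, at the zeros of $\varphi'$ (see \cite{MW}). In this case we call $a\in G_{1/\rho_*}\setminus\cj G$ a \emph{reflection} of $z\in G$ if
\[
\varphi(a)=1/\cj{\varphi(z)}.
\]
A point may have many reflections or none. The reflections of a point do not accumulate in $G_{1/\rho_*}$.

\paragraph{The measures $\mu_\rho$}
For $\rho_*\le\rho<1$ define
\[
r_\rho(z):=\begin{cases}\max\bigl(\{\rho\}\cup\{1/|\phi(a)|:\ a\text{ is a reflection of }z\}\bigr),& z\in G,\\ |\phi(z)|,& z\in\C\setminus G.\end{cases}
\]
This is modeled on a function introduced in \cite{DM} for area measure. It is less than $1$ in $G$. It is continuous on $\C$: lower semicontinuity follows from the open mapping theorem for $\varphi$, and upper semicontinuity by passing to a convergent sequence of reflections. The \emph{core}
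\[
C_\rho:=\{z\in G:\ r_\rho(z)=\rho\}
\]
is therefore a compact, possibly empty, subset of $G$. We denote its interior by $C_\rho^\circ$. We shall see that $\log r_\rho$ is subharmonic, and that
\[
\mu_\rho:=\frac1{2\pi}\Delta\log r_\rho
\]
is a probability measure with $\mu_\rho(G)>0$. None of these objects depends on the choice of $\varphi$.

For $L=\T$, $\mu_\rho$ is the uniform distribution on $|z|=\rho$. If $\psi$ is univalent in a neighborhood of $\{|w|\ge\rho\}$, then $\mu_\rho$ is the equilibrium measure of $\psi(\rho\T)$, which is the distribution found in \cite{Mina}. For smaller $\rho$ several reflections compete, and $\mu_\rho$ may also charge the curves along which two of them tie.

\subsection{The possible limiting distributions}\label{sub2}

\begin{theorem}\label{thm1}
Let $L$ be any Jordan curve. A probability measure $\nu$ is the limiting distribution of the zeros for some nontrivial probability measure $\sigma$ on $L$ if and only if either
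\begin{enumerate}
\item[(a)] $\nu$ is supported on $L$, or
\item[(b)] $\nu=\mu_\rho$ for some $\rho$ with $\rho_*\le\rho<1$.
\end{enumerate}
Each $\mu_\rho$ is attained by a measure $\sigma=|F|^{-2}\omega_i$, where $F$ is rational, of degree at most two, and has no zeros or poles on $\cj G$.
\end{theorem}

If $\varphi$ has a singularity on $L$, as for a regular polygon with five or more sides, then (b) is void. On such a curve no measure at all has a limiting distribution that charges the interior. The next theorem separates the two alternatives without assuming that $\nu_n$ converges.

\begin{theorem}\label{thm2}
For any Jordan curve $L$ and any nontrivial probability measure $\sigma$ on $L$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\liminf_{n}\nu_n(E)>0$ for some compact set $E\subset G$.
\item[(ii)] $\limsup_n|p_n(z)|^{1/n}<1$ at two distinct points $z\in G$.
\item[(iii)] $\rho_*<1$ and $\sigma=|F|^{-2}\omega_i+\sigma_s$, where $F$ is analytic on $\cj G$ and has no zeros in $G$, and $\sigma_s$ is carried by the zeros of $F$ on $L$.
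\end{enumerate}
If these conditions fail, then some partial limit is supported on $L$.
\end{theorem}

\begin{remark}
If $L$ is analytic, the integrability of $|F|^{-2}$ prevents $F$ from vanishing on $L$. Then (iii) says exactly that $\sigma$ is given by a positive analytic weight. So the class of measures studied in \cite{Mina} is characterized by the location of the zeros. One point would not suffice in (ii), because for $\sigma=\omega_i$, on any curve, all $p_n$ with $n\ge1$ vanish at $\varphi^{-1}(0)$.
\end{remark}

\subsection{Asymptotics inside the curve}\label{sub3}
Suppose that $\sigma$ satisfies (iii). Let $\rho(\sigma)\in[\rho_*,1)$ be the smallest $\rho\geq\rho_*$ such that $F$ has a meromorphic continuation to $G_{1/\rho}$ with $|F|/(1+|\varphi|)$ locally bounded. In other words, $F$ may have poles only at poles of $\varphi$, and of no higher order. Set
\begin{equation}\label{kernel}
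K(\zeta,z):=\frac{F(\zeta)\cj{F(z)}}{1-\varphi(\zeta)\cj{\varphi(z)}}.
\end{equation}
For $z\in G$, the function $K(\cdot,z)$ is meromorphic in $G_{1/\rho(\sigma)}$, with poles only at reflections of $z$. Replacing $\varphi$ by $(\varphi-t)/(1-\bar t\varphi)$ replaces $F$ by a constant multiple of $F/(1-\bar t\varphi)$, and changes neither $K$ nor $\rho(\sigma)$.

Let $D$ be the outer function in $\Omega$, positive at $\infty$, such that $|D|^{-2}$ is the density of $\sigma-\sigma_s$ with respect to $\omega_e$. Let $\Sigma_\rho$ be the set of those $z\in G\setminus C_\rho$ for which the least value of $|\phi|$ on the reflections of $z$ is taken at only one reflection $a(z)$, counting multiplicities. Finally, for a compactly supported probability measure $\nu$, put
\[
u_\nu(z):=\log\phi'(\infty)+\int\log|z-x|\,d\nu(x).
\]

\begin{theorem}\label{thm3}
Let $\sigma$ satisfy condition (iii) of Theorem \ref{thm2}, and let $\rho=\rho(\sigma)$.
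\begin{enumerate}
\item[(a)] The set $\Sigma_\rho$ is open, and $G\setminus(C_\rho\cup\Sigma_\rho)$ has zero area. Locally uniformly in $\Omega$ we have $p_n/\phi^n\to D$. Locally uniformly for $z\in\Sigma_\rho$, with $a=a(z)$,
\begin{equation}\label{strong}
\cj{p_n(z)}=\phi(a)^{-n-1}\left\{\cj{F(z)}\,\Bigl(\frac{F\varphi\,\phi'}{D\,\varphi'}\Bigr)(a)+o(1)\right\}.
\end{equation}
\item[(b)] $\limsup_n|p_n(z)|^{1/n}\le r_\rho(z)$ for all $z\in G$, with equality outside a countable set.
\item[(c)] Every partial limit $\nu$ satisfies $u_\nu\le\log r_\rho$, with equality on $\C\setminus C_\rho^\circ$. In particular, if $C_\rho^\circ$ is empty, then $\nu_n\to\mu_\rho$.
\end{enumerate}
\end{theorem}

Thus partial limits can differ only on the core. Part (b) gives, for each component of $C_\rho^\circ$, a sequence of degrees along which $|p_n|^{1/n}$ reaches the level $\rho$ in that component. For the circle $C_\rho^\circ$ is a disk, and the theorem of Mhaskar and Saff follows. In general there may be several components, and the difficulty is to find degrees that work in all of them at once.

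\begin{theorem}\label{thm4}
Let $\sigma$ satisfy condition (iii) of Theorem \ref{thm2}, and let $\rho=\rho(\sigma)$. If $\rho>\rho_*$, or if $C_\rho^\circ$ has at most one component, then $\mu_\rho$ is a partial limit.
\end{theorem}

\begin{remark}
When $\varphi$ is meromorphic in $\C$ (for instance for an ellipse or a square), Theorem \ref{thm4} covers every $\sigma$ satisfying (iii), since $C_0$ has empty interior. We have not been able to decide whether its conclusion holds when $\rho(\sigma)=\rho_*>0$ and $C_{\rho_*}^\circ$ is disconnected. The other theorems have no exceptional case.
\end{remark}

\subsection{Prescribing values inside the curve}\label{sub4}
In contrast with the rigidity in Theorem \ref{thm1}, there is no constraint at all on one value of each polynomial.

\begin{theorem}\label{thm5}
Let $L$ be any Jordan curve, let $z_1,z_2,\ldots$ be any points of $G$, and let $c_1,c_2,\ldots$ be any complex numbers. There is a nontrivial probability measure on $L$ such that
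\[
p_n(z_n)=c_n,\qquad n\ge1.
\]
\end{theorem}

\begin{remark}
For $L=\T$ and $z_n\equiv0$, this is the existence half of Verblunsky's theorem \cite[Thm.~1.7.11]{Simon}. We make no claim of uniqueness. For $L=\T$ and $c_n\equiv0$, it is the existence theorem of Alfaro and Vigil \cite{AV}, who used it to answer a question of Tur\'an. In particular, on every Jordan curve the zeros can be dense in $G$.

If $L$ is analytic, $z_n\equiv z_0$ and $\limsup|c_n|^{1/n}<1$, then Lemma \ref{lemK} below shows that the measure is given by a positive analytic weight. So for such weights the values $p_n(z_0)$, $n\geq 1$, can be any geometrically decaying sequence.
\end{remark}

\section{Proofs}\label{proofs}

We shall use the following standard facts (see \cite[Sec.~I.6]{ST}). Suppose that $\gamma_n^{1/n}\to\phi'(\infty)$ and that $\nu_n\to\nu$ along a subsequence. Then, along that subsequence, $n^{-1}\log|p_n|\to u_\nu$ in $L^1_{\rm loc}(\C)$. Moreover, by the principle of descent, for every compact set $E$,
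\begin{equation}\label{descent}
\limsup\,\max_E\,n^{-1}\log|p_n|\le\max_Eu_\nu .
\end{equation}

The first lemma expresses the link between the polynomials and the reproducing kernel. This link was exploited for area measure in \cite{LSS}.

\begin{lemma}\label{lemK}
Let $\sigma=W\omega_i+\sigma_s$ be the Lebesgue decomposition of $\sigma$. The series $\sum|p_n(z)|^2$ converges at some $z\in G$ if and only if $\log W\in L^1(\omega_i)$. In that case, let $F\circ\varphi^{-1}$ be an outer function with $|F|^{-2}=W$ on $L$, and define $K$ by \eqref{kernel}. Then:
\begin{enumerate}
\item[(a)] For $z\in G$, the series $\sum_np_n(\zeta)\cj{p_n(z)}$ converges to $K(\zeta,z)$ for $\zeta\in G$. Its sum in $L^2(\sigma)$ equals the boundary values of $K(\cdot,z)$ $\omega_i$-a.e., and vanishes $\sigma_s$-a.e.
\item[(b)] If $R>1$ and $\limsup|p_n(z)|^{1/n}<1/R$, this series converges locally uniformly in $G_R$.
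\item[(c)] If the hypothesis of (b) holds at two distinct points, then $\varphi$ and $F$ continue meromorphically to $G_R$, and $|F|/(1+|\varphi|)$ is locally bounded there.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum $\sum|p_n(z)|^2$ is the squared norm of evaluation at $z$ on the polynomials in $L^2(\sigma)$. When it is finite, the series in (a) represents this functional. By Walsh's theorem, polynomials are uniformly dense in the functions continuous on $\cj G$ and analytic in $G$. Hence $\varphi$ transfers the problem to $\T$, where the first assertion and (a) are the theorem of Szeg\H{o}, Kolmogorov and Krein \cite[Chap.~2]{Simon}.

By (a), the $p_n$ are uniformly bounded on each set $\{|\varphi|\le s\}$, $s<1$. As $s\to1$, the Green's functions of the complements of these sets tend to $\log|\phi|$ locally uniformly in $\Omega$, by Carath\'eodory's kernel theorem. The Bernstein--Walsh inequality now gives $\limsup\max_{\cj G_{R'}}|p_n|^{1/n}\le R'$ for every $R'>1$, and (b) follows.

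For (c), the quotient $K(\cdot,z_1)/K(\cdot,z_2)$ is a nonconstant M\"obius function of $\varphi$, and
$F=K(\cdot,z_1)\bigl(1-\varphi\,\cj{\varphi(z_1)}\bigr)/\cj{F(z_1)}$.
\end{proof}

When $\rho_*<1$ we write $h:=\varphi\circ\psi$. This function is meromorphic in $1<|w|<1/\rho_*$, continuous up to $\T$, and one-to-one on $\T$.

\begin{lemma}\label{lemtie}
If $w_1,w_2$ are distinct analytic branches of $h^{-1}$ on a domain $U$, then $|w_1|\ne|w_2|$ almost everywhere in $U$.
\end{lemma}

\begin{proof}
Otherwise the harmonic function $\log|w_1/w_2|$ vanishes identically, so that $w_2=e^{i\theta}w_1$. Then $h(e^{i\theta}w)=h(w)$ on an open set, hence in the whole annulus, hence on $\T$. This forces $e^{i\theta}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The function $F$ is the product of a function with no zeros on $\cj G$ and finitely many factors $z-x$ with $x\in L$. A univalent function without zeros in $\D$ is outer \cite[Thm.~3.17]{Duren}. Hence $F\circ\varphi^{-1}$ is outer, and Lemma \ref{lemK} applies with this $F$.

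\emph{Exterior asymptotics.} The density of $\sigma-\sigma_s$ with respect to $\omega_e$ is $|F|^{-2}|\varphi'/\phi'|$. Its logarithm is $\omega_e$-integrable, because $\psi'$ belongs to $H^1$ and $F\circ\psi$, $\varphi'\circ\psi$ are bounded and analytic just outside $\T$. So $D$ is well defined.

Let $T_n$ be the Faber polynomials of $L$. Since $L$ is piecewise analytic, they are uniformly bounded on $L$ and $T_n/\phi^n\to\lambda$ pointwise on $L$, where $\lambda=1$ except at the corners \cite[Thm.~2]{MRW}. Given a polynomial $B(x)=\sum b_kx^k$ with $b_0=1$, the polynomial $\sum b_kT_{n-k}$ has leading coefficient $\phi'(\infty)^n$, and its modulus tends boundedly to $\lambda|B(1/\phi)|$ on $L$. The extremal property of $p_n$, and Szeg\H{o}'s theorem on $\T$ for the image of $\lambda^2\sigma$ under $\phi$, give
\[
\limsup_n\frac{\phi'(\infty)^{2n}}{\gamma_n^2}\le\inf_B\int|B(1/\phi)|^2\lambda^2\,d\sigma=D(\infty)^{-2}.
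\]
Thus the functions $f_n:=p_n/(D\phi^n)$, which belong to $H^2(\Omega)$, satisfy $\liminf f_n(\infty)\ge1$. Therefore
\[
\int|f_n-1|^2d\omega_e+\int|p_n|^2d\sigma_s=2-2f_n(\infty)\to0.
\]
It follows that $p_n/\phi^n\to D$ locally uniformly in $\Omega$, that $\gamma_n^{1/n}\to\phi'(\infty)$, and that $|p_n|^2\sigma\to\omega_e$.

\emph{An integral representation.} Put $q_n(\zeta):=\int\cj{p_n(x)}(\zeta-x)^{-1}d\sigma(x)$. By orthogonality,
\[
p_n(\zeta)q_n(\zeta)=\int\frac{|p_n(x)|^2d\sigma(x)}{\zeta-x}\to\int\frac{d\omega_e(x)}{\zeta-x}=\frac{\phi'(\zeta)}{\phi(\zeta)},\qquad\zeta\in\Omega.
\]
Hence, locally uniformly in $1<|w|<\infty$,
\begin{equation}\label{Qn}
Q_n(w):=w^{n+1}q_n(\psi(w))\psi'(w)\to Q(w):=1/D(\psi(w)),
\end{equation}
and $Q$ has no zeros. Since $F$ vanishes $\sigma_s$-a.e., Lemma \ref{lemK}(a) gives $\cj{p_n(z)}=\int K(x,z)\cj{p_n(x)}\,d\sigma(x)$. The function $K(\cdot,z)$ is analytic in $G_{1/r_\rho(z)}$. Inserting Cauchy's formula for it, we obtain
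\begin{equation}\label{rep}
\cj{p_n(z)}=\frac1{2\pi i}\oint_{|w|=R}K(\psi(w),z)\,Q_n(w)\,\frac{dw}{w^{n+1}},\qquad z\in G,\quad 1<R<1/r_\rho(z).
\end{equation}

\emph{Part (a).} Let $z_0\in\Sigma_\rho$. Choose $R$ with $|\phi(a(z_0))|<R<1/\rho$ such that $z_0$ has no other reflection in $\cj G_R$. By Hurwitz's theorem, every $z$ near $z_0$ has exactly one reflection in $\cj G_R$, counting multiplicities. So $\Sigma_\rho$ is open. Move the contour in \eqref{rep} out to this radius $R$. The new integral is $O(R^{-n})$, uniformly near $z_0$. The residue of $K(\cdot,z)$ at $a$ is $-\cj{F(z)}(F\varphi/\varphi')(a)$. Together with \eqref{Qn}, this gives \eqref{strong}.

If $z\in G\setminus(C_\rho\cup\Sigma_\rho)$, then $1/\cj{\varphi(z)}$ is either one of the countably many critical values of $h$, or a point at which two distinct branches of $h^{-1}$ have the same modulus. Countably many pairs of branches account for all points of the second kind. By Lemma \ref{lemtie}, these points form a set of zero area.

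\emph{Part (b).} The inequality follows from \eqref{Qn} and \eqref{rep}. Suppose that it is strict at a point $z\notin C_\rho$ with $\varphi(z)\ne0$. By Lemma \ref{lemK}(b), $K(\cdot,z)$ is regular at a reflection $a$ of $z$ with $1/|\phi(a)|=r_\rho(z)$, and so $F(a)=0$. There are only countably many such $a$, and $a$ determines $z$. In $C_\rho$ the inequality can be strict at one point at most, by Lemma \ref{lemK}(c) and the minimality of $\rho(\sigma)$.

\emph{Part (c).} Along some subsequence, $n^{-1}\log|p_n|\to u_\nu$ almost everywhere. The leading factor in \eqref{strong} has only countably many zeros, and $L$ has zero area. So by (a) and (b), $u_\nu\le\log r_\rho$ a.e.\ in $\C$, with equality a.e.\ outside $C_\rho$. The inequality holds everywhere, by the sub-mean value property and the continuity of $r_\rho$. Every point outside $C_\rho^\circ$ is a limit of points where equality holds. By the upper semicontinuity of $u_\nu$, equality holds at that point too.
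\end{proof}

We record a consequence of (c) and the maximum principle:
\begin{equation}\label{maxp}
\begin{gathered}
\text{if a partial limit $\nu$ satisfies $u_\nu\ge\log\rho$ at some point of each component of $C_\rho^\circ$,}\\
\text{then $u_\nu=\log r_\rho$ in $\C$, and so $\nu=\mu_\rho$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
If (i) fails, an exhaustion of $G$ and a diagonal argument produce a partial limit with $\nu(G)=0$. This proves the last assertion, once the equivalences are established.

(i)$\Rightarrow$(ii). We adapt the argument of Widom \cite{Widom2}, with a point of $G$ in place of $\infty$. Fix $z_0\in G\setminus E$. The complement of $\cj\Omega\cup\{z_0\}$ in $\cj\C$ is connected. So for each $a\in E$, Runge's theorem gives an integer $d\geq1$ and a polynomial $q$ of degree at most $d$ such that $q(x)/(x-a)^d$ has modulus less than $1/2$ on $L$ and greater than $1$ at $z_0$. By continuity there is a disk $U_a$ about $a$ such that, for all $a_1,\ldots,a_d\in U_a$, the function
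\begin{equation}\label{runge}
\frac{q(x)}{(x-a_1)\cdots(x-a_d)}
\end{equation}
has modulus at most $1/2$ on $L$, and at least $1$ on a fixed neighborhood of $z_0$. Cover $E$ by finitely many of the $U_a$, and let $U\subset G$ be a disk about $z_0$ that serves for all of them.

By (i), there is $c>0$ such that, for every large $n$, one of these disks $U_a$ contains at least $cn$ disjoint groups of $d$ zeros of $p_n$. Multiply $p_n$ by the function \eqref{runge} of each group. The result is a polynomial $P$ of degree at most $n$ with $\|P\|_{L^2(\sigma)}\le2^{-cn}$ and $|P|\ge|p_n|$ on $U$. Put $K_n(z):=\sum_{k\le n}|p_k(z)|^2$. By the Cauchy--Schwarz inequality,
\[
K_n(z)-K_{n-1}(z)=|p_n(z)|^2\le|P(z)|^2\le4^{-cn}K_n(z),\qquad z\in U.
\]
Since $\prod_{n\geq1}(1-4^{-cn})>0$, the sequence $K_n(z)$ is bounded. Hence $|p_n(z)|=O(2^{-cn})$ for every $z\in U$.

(ii)$\Rightarrow$(iii). Lemma \ref{lemK} applies, and by its part (c) we have $\rho_*<1$. Since $|\varphi|\le1$ on $\cj G$, the function $F$ is analytic on $\cj G$. By parts (a) and (b), the continuation of $K(\cdot,z)$ vanishes $\sigma_s$-a.e.\ if $z$ is one of the two given points. So does $F$.

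(iii)$\Rightarrow$(i). Let $\nu$ be a partial limit. By Theorem \ref{thm3}(c), $u_\nu$ is negative in $G$ and tends to $0$ at $L$. So it is not harmonic in $G$, that is, $\nu(G)>0$. By the first paragraph of this proof, (i) must hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Necessity.} Suppose that $\nu_n\to\nu$ and that $\nu$ is not supported on $L$. Then $\nu$ charges an open disk whose closure lies in $G$, so condition (i) of Theorem \ref{thm2} holds. Let $\rho=\rho(\sigma)$. By Theorem \ref{thm3}(b), each component of $C_\rho^\circ$ contains a point $z$ with $\limsup|p_n(z)|^{1/n}=\rho$. As the full sequence converges, \eqref{descent} gives $u_\nu(z)\ge\log\rho$. By \eqref{maxp}, $\nu=\mu_\rho$.

\emph{Measures on $L$ occur.} We use the familiar device of rapidly decreasing point masses. Choose distinct points $x_k\in L$ with $n^{-1}\sum_{k\le n}\delta_{x_k}\to\nu$. Choose $\eta_n\to0$ so that the disks of radius $\eta_n$ about $x_1,\ldots,x_n$ are disjoint. Let $\sigma=\sum m_k\delta_{x_k}$, where the masses decrease so fast that
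\[
(\operatorname{diam}L)^{2n}\sum_{k>n}m_k<m_n\eta_n^{2n},\qquad n\ge1.
\]
The monic polynomial $P_n=p_n/\gamma_n$ has norm at most that of $\prod_{k\le n}(z-x_k)$. Hence $|P_n(x_k)|<\eta_n^n$ for $k\le n$. So each of the $n$ disks contains a zero of $P_n$, and $\nu_n\to\nu$.

\emph{Each $\mu_\rho$ occurs.} If $\rho=0$, take $\sigma=\omega_i$, so that $F=1$ and $\rho(\sigma)=0$. By Theorem \ref{thm3}(c), any $u_\nu$ equals $-\infty$ on $C_0$. Hence $C_0^\circ$ is empty and $\nu_n\to\mu_0$.

Now let $\rho>0$. In each component of $C_\rho^\circ$ choose a point $z_j$ with $\varphi(z_j)\ne0$. In the annulus $1<|w|<1/\rho$, the function $h$ omits a neighborhood of $1/\cj{\varphi(z_j)}$. So
\[
M_j(w):=\bigl(1-h(w)\cj{\varphi(z_j)}\bigr)^{-1}
\]
is bounded and analytic there, and it is not identically zero. By the theorems of Fatou and Riesz, there is a point $w_0$ with $|w_0|=1/\rho$ at which every $M_j$ has a nonzero nontangential limit. If $\rho>\rho_*$, we also require that $w_0$ is not a pole of $h$. Put
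\[
F(z):=c\left(1+\frac{\varepsilon}{(z-\psi(w_0))^2}\right),\qquad\sigma:=|F|^{-2}\omega_i,
\]
where $\varepsilon>0$ is so small that $F$ has no zeros on $\cj G$, and $c$ normalizes $\sigma$. Then $\rho(\sigma)=\rho$. Moreover,
\[
K(\psi(w),z_j)=N_j(w)\,(1-w/w_0)^{-2},
\]
where $N_j$ is bounded in the annulus and has a nontangential limit $N_j(w_0)\ne0$.

Apply \eqref{rep} with $R=(1-1/n)/\rho$. If $N_jQ_n$ were replaced by the constant $\kappa_j:=N_j(w_0)Q(w_0)\ne0$, the result would be $\kappa_j(n+1)w_0^{-n}$. To estimate the error, write $w=(1-1/n)w_0e^{is/n}$ with $|s|\le\pi n$. Then $|w|^{-n}=O(\rho^n)$ and $|1-w/w_0|^{-2}=O\bigl(n^2/(1+s^2)\bigr)$. So the error is at most a constant times
\[
n\rho^n\int_{-\pi n}^{\pi n}\frac{|N_j(w)Q_n(w)-\kappa_j|}{1+s^2}\,ds.
\]
For fixed $s$, the point $w$ tends to $w_0$ nontangentially. By \eqref{Qn} and dominated convergence, the integral tends to $0$. Therefore $|p_n(z_j)|^{1/n}\to\rho$ for every $j$.

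By \eqref{descent} and \eqref{maxp}, every partial limit $\nu$ satisfies $u_\nu=\log r_\rho$. This shows that $\log r_\rho$ is subharmonic, that $\mu_\rho$ is a probability measure, and that $\nu_n\to\mu_\rho$. That $\mu_\rho(G)>0$ was shown in the proof of Theorem \ref{thm2}.
\end{proof}

For the proof of Theorem \ref{thm4} we pass to limits of shifted coefficient sequences. These are similar to the right limits of Breuer and Simon \cite{BS}, normalized in the manner of P\'olya peaks. Let $b=(b_k)_{k\in\Z}$ satisfy $\limsup_{|k|\to\infty}|b_k|^{1/|k|}\le1$, and let $f=\sum f_lw^l$ be analytic near $\T$. We write $(b*f)_k:=\sum_lb_{k-l}f_l$.

\begin{lemma}\label{lempeak}
Suppose in addition that $\limsup_{k\to+\infty}|b_k|^{1/k}=1$. Then there are integers $n_j\to+\infty$ with $|b_{n_j}|^{1/n_j}\to1$, and a bounded sequence $b'$ with $b'_0=1$, such that
\[
(b*g_j)_{n_j+k}/b_{n_j}\to(b'*g)_k,\qquad k\in\Z,
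\]
whenever $g_j\to g$ are analytic and converge uniformly in a fixed neighborhood of $\T$. The symmetric statement holds at $-\infty$.
\end{lemma}

\begin{proof}
Let $\varepsilon=1/j$, and choose $C$ with $|b_k|\le Ce^{\varepsilon|k|/4}$ for all $k$. Take a large $N$ with $|b_N|\ge e^{-\varepsilon N/4}$, and let $n_j$ maximize $|b_k|e^{-\varepsilon|k-N|}$ over $k\in\Z$. For $k\le N/2$ this quantity is at most $Ce^{-3\varepsilon N/8}$, which is less than $|b_N|$ if $N$ is large enough. Hence $n_j>N/2$ and $|b_{n_j}|\ge|b_N|\ge e^{-\varepsilon n_j/2}$. By the triangle inequality,
\[
|b_{n_j+k}|\le e^{|k|/j}|b_{n_j}|,\qquad k\in\Z.
\]
Pass to a subsequence along which $b_{n_j+k}/b_{n_j}\to b'_k$ for all $k$. The Laurent coefficients of the $g_j$ decay geometrically, uniformly in $j$, so dominated convergence completes the proof.
\end{proof}

Now let $\rho_*<\rho<1$, and suppose that $h$ has no poles on $|w|=1/\rho$. Put $H(w):=h(w/\rho)$ and $\Gamma:=H(\T)$. We call the components of $\cj\C\setminus\Gamma$ \emph{faces}. A face is a \emph{hole} if it does not meet the image under $H$ of the annulus $\rho<|w|<1$.

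\begin{lemma}\label{lemH}
Let $V_1,\ldots,V_J$ be holes, and let $b$ be a bounded sequence that is not identically zero. Put
\[
I_k(\tau):=\Bigl(b*\frac1{\tau-H}\Bigr)_k,\qquad\tau\notin\Gamma.
\]
Then there is $k\in\Z$ such that $I_k$ does not vanish identically on any of $V_1,\ldots,V_J$.
\end{lemma}

\begin{proof}
Each $I_k$ is analytic off $\Gamma$, and $\tau I_k(\tau)\to b_k$ as $\tau\to\infty$. For fixed $\tau$, the sequence $I_k(\tau)$ is bounded.

\emph{Step 1: crossing $\Gamma$.} Call $\tau_0\in\Gamma$ \emph{regular} if $H'\ne0$ at all of its preimages on $\T$, and if small arcs of $\T$ about these preimages have the same image near $\tau_0$. The set $X$ of the remaining points of $\Gamma$ is countable. Indeed, such a point is either a critical value or comes from an isolated point of $\{(w,w')\in\T^2:H(w)=H(w')\}$. In particular, $\cj\C\setminus X$ is connected.

Let $\tau_0$ be regular. Choose $\eta_0>0$ and a neighborhood $U$ of $\tau_0$, divided by $\Gamma$ into two domains $U^\pm$, with the following property. For $\tau\in U$, the solutions of $H(w)=\tau$ with $\bigl||w|-1\bigr|\le\eta_0$ are given by analytic branches $w_1(\tau),\ldots,w_s(\tau)$. These satisfy $\bigl||w_l|-1\bigr|<\eta_0$, and each of them maps $U^+$ and $U^-$ to opposite sides of $\T$. Put
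\[
B(w):=-\sum_{k\ge0}b_kw^k\quad(|w|<1),\qquad B(w):=\sum_{k<0}b_kw^k\quad(|w|>1).
\]
For $\tau\notin\Gamma$ and all small $\eta>0$,
\[
I_k(\tau)=\frac1{2\pi i}\left(\oint_{|w|=1+\eta}-\oint_{|w|=1-\eta}\right)\frac{B(w)}{\tau-H(w)}\,\frac{dw}{w^{k+1}}.
\]
Increasing $\eta$ to $\eta_0$ and collecting residues, we find
\begin{equation}\label{jump}
I_k=E_k+\sum_{l=1}^s\beta_l^\pm\,w_l^{-k}\quad\text{on }U^\pm,\qquad\beta_l^\pm:=\frac{B(w_l)\,w_l'}{w_l}\Big|_{U^\pm},
\end{equation}
where $E_k$ is analytic in all of $U$.

Suppose that $I_k=0$ on $U^+$ for all $k$ in an infinite set $S\subset\Z$. By Lemma \ref{lemtie}, the moduli $|w_l(\tau)|$ are distinct for almost every $\tau$. At such a point, a nontrivial linear combination of the sequences $w_l(\tau)^{-k}$ vanishes for only finitely many $k$. Hence there are $k_1,\ldots,k_s\in S$ with $\det[w_l^{-k_m}]\not\equiv0$. By \eqref{jump} and Cramer's rule, the $\beta_l^+$ continue meromorphically to $U$. Then $E_k=-\sum\beta_l^+w_l^{-k}$ throughout $U$ for $k\in S$, so that
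\begin{equation}\label{jump2}
I_k=\sum_{l=1}^s(\beta_l^--\beta_l^+)\,w_l^{-k}\quad\text{on }U^-,\qquad k\in S.
\end{equation}
The left side is bounded in $k$. Considering the dominant term on the right at almost every point of $U^-$, we conclude:
\begin{itemize}
\item if $S$ is unbounded above, then $\beta_l^-=\beta_l^+$ for every $l$ such that $|w_l|<1$ on $U^-$;
\item if $S$ is unbounded below, then $\beta_l^-=\beta_l^+$ for every $l$ such that $|w_l|>1$ on $U^-$.
\end{itemize}

\emph{Step 2: if $S$ is unbounded in both directions, and $I_k$ vanishes on some fixed face for all $k\in S$, then $b_k=0$ for all $k\in S$.}
Let $Y$ be the union of the faces on which $I_k$ vanishes for all $k\in S$. By Step 1 and \eqref{jump2}, if one side of $\Gamma$ at a regular point belongs to $Y$, then so does the other. Hence $\cj Y\setminus X$ is open and closed in the connected set $\cj\C\setminus X$. So $Y$ contains every face. Letting $\tau\to\infty$ proves the claim.

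\emph{Step 3: if $S$ is unbounded above, and $I_k$ vanishes on some fixed hole $V$ for all $k\in S$, then $\limsup|b_k|^{1/|k|}=1$ both as $k\to+\infty$ and as $k\to-\infty$.}
Since $V$ is not dense and $\cj\C\setminus X$ is connected, $\partial V$ contains a regular point. Take $U^+\subset V$. As $V$ is a hole, every $w_l$ maps $U^+$ outside $\T$, and therefore maps $U^-$ inside $\T$. By Step 1, $\beta_1^-=\beta_1^+$. This says that the inner and outer parts of $B$ are meromorphic continuations of each other across an arc of $\T$. If one of the two upper limits were less than $1$, the series $\sum_{k\in\Z}b_kw^k$ would converge in an annulus and vanish on an open part of it. Then $b=0$, contrary to the hypothesis.

\emph{Step 4.} Suppose that the lemma is false, and take a counterexample with $J$ as small as possible. The sets $S_i:=\{k:I_k\equiv0\text{ on }V_i\}$ cover $\Z$, so one of them is unbounded above. By Step 3, Lemma \ref{lempeak} applies to $b$ both at $+\infty$ and at $-\infty$.

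Let $b'$ be the sequence obtained at $+\infty$. Its associated functions are $I'_k=\lim_jI_{n_j+k}/b_{n_j}$. For each $k$, infinitely many of the numbers $n_j+k$ lie in the same $S_i$. This $S_i$ is unbounded above, and $I_k'\equiv0$ on $V_i$. Thus $b'$ is a counterexample for the family of those $V_i$ whose $S_i$ is unbounded above. By the minimality of $J$, every $S_i$ is unbounded above. In the same way, every $S_i$ is unbounded below. Step 2 now gives $b_k=0$ on each $S_i$, that is, $b=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
If $C_\rho^\circ$ is empty, use Theorem \ref{thm3}(c). If it is nonempty and connected, Theorem \ref{thm3}(b) gives a point $z\in C_\rho^\circ$ and a subsequence along which $|p_n(z)|^{1/n}\to\rho$. The conclusion then follows from \eqref{descent} and \eqref{maxp}.

So assume that $\rho>\rho_*$ and $C_\rho^\circ\neq\emptyset$. Choose $\varphi$ to vanish at a point $z_0\in C_\rho^\circ$. Then $h$ is bounded in $1<|w|<1/\rho$, and so has no poles on $|w|=1/\rho$. The function $F$ is analytic in $G_{1/\rho}$. By the minimality of $\rho(\sigma)$, it has a singularity on the boundary of $G_{1/\rho}$. Therefore
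\[
A(w):=F(\psi(w/\rho))=\sum_{k\in\Z}a_kw^k,\qquad\rho<|w|<1,
\]
has coefficients that satisfy the hypotheses of Lemma \ref{lempeak} at $+\infty$.

The map $z\mapsto\tau:=1/\cj{\varphi(z)}$ takes $C_\rho^\circ$ onto $\{|\tau|>1\}\setminus\cj{H(\mathcal A)}$, where $\mathcal A:=\{\rho<|w|<1\}$. The boundary of this set lies in $\cj{H(\mathcal A)}\setminus H(\mathcal A)\subset\Gamma\cup\T$. It does not meet $\T$, because $C_\rho$ is a compact subset of $G$. Hence the components of $C_\rho^\circ$ correspond to holes $V_1,V_2,\ldots$. For $z\in C_\rho^\circ\setminus\{z_0\}$, formula \eqref{rep} reads
\begin{equation}\label{rep2}
\rho^{-n}\,\cj{p_n(z)}=\tau\,\cj{F(z)}\,\Bigl(a*\frac{Q_n(\cdot/\rho)}{\tau-H}\Bigr)_n .
\end{equation}

In the $i$th component of $C_\rho^\circ$, fix a closed disk $E_i$ that does not contain $z_0$. We claim that for any finitely many of these disks, say $E_1,\ldots,E_J$, and any $\delta>0$, there are infinitely many $n$ such that
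\begin{equation}\label{claim}
\max_{E_i}|p_n|>\rho^ne^{-\delta n}\qquad\text{for all }i\le J.
\end{equation}
Suppose not. Let $n_j$ and $a'$ be given by Lemma \ref{lempeak} for the sequence $a$, and put $b:=a'*Q(\cdot/\rho)$. This sequence is bounded. It is not zero, because $Q$ has no zeros and so $a'=b*(1/Q(\cdot/\rho))$. By \eqref{Qn} and \eqref{rep2}, for every $k\in\Z$,
\[
\frac{\cj{p_{n_j+k}(z)}}{\rho^{n_j+k}\,a_{n_j}}\to\tau\,\cj{F(z)}\,I_k(\tau),\qquad z\in E_1\cup\cdots\cup E_J,
\]
where $I_k$ is associated with $b$ as in Lemma \ref{lemH}. For each $k$, there is an $i\leq J$ for which the inequality in \eqref{claim} fails at infinitely many of the degrees $n_j+k$. Since $|a_{n_j}|^{1/n_j}\to1$, the limit vanishes on $E_i$. Hence $I_k\equiv0$ on $V_i$. This contradicts Lemma \ref{lemH} and proves the claim.

A diagonal argument now gives a subsequence along which $\liminf\max_{E_i}|p_n|^{1/n}\ge\rho$ for every $i$. By \eqref{descent} and \eqref{maxp}, $\nu_n\to\mu_\rho$ along this subsequence.
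\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
We begin with a continuity property. Let $\sigma_j\to\sigma$ be probability measures on a fixed compact set, with each $\sigma_j$ nontrivial, and let $x_j\to x$. If the support of $\sigma$ has at least $k$ points, the Gram matrix of $1,z,\ldots,z^{k-1}$ for $\sigma$ is invertible. Hence the monic orthogonal polynomials of degree $k$ for $\sigma_j$ converge, and so do their norms. This has two consequences.
\begin{enumerate}
\item[(A)] If $\sigma$ is nontrivial, then $p_k(x_j;\sigma_j)\to p_k(x;\sigma)$.
\item[(B)] If the support of $\sigma$ consists of exactly $k$ points $y_1,\ldots,y_k$, none equal to $x$, then $|p_k(x_j;\sigma_j)|\to\infty$. Indeed, the monic polynomials tend to $\prod(z-y_l)$, and their norms tend to $0$.
\end{enumerate}

Fix $N$. For $\alpha\in\D^N$, let $m_\alpha$ be the Bernstein--Szeg\H{o} probability measure on $\T$ with Verblunsky coefficients $\alpha_0,\ldots,\alpha_{N-1},0,0,\ldots$ (see \cite[Sec.~1.7]{Simon}). It depends continuously on $\alpha$. Let $f:=\varphi^{-1}$, normalized so that $f'(0)>0$, and let $t_n:=\varphi(z_n)$. Put
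\[
f_s(w):=\frac{f(sw)-f(0)}{sf'(0)}\quad(0<s\le1),\qquad f_0(w):=w.
\]
Each $f_s$ is one-to-one on $\cj\D$, and $f_s(w)$ is jointly continuous on $[0,1]\times\cj\D$. Define $\Psi_s:\D^N\to\C^N$ by
\[
\Psi_s(\alpha):=\Bigl(p_n\bigl(f_s(st_n);\,(f_s)_*m_\alpha\bigr)\Bigr)_{n=1}^N .
\]
By (A), $\Psi$ is continuous on $[0,1]\times\D^N$.

We show that $\Psi$ is proper. Suppose that $s_j\to s$ and that $\alpha^{(j)}$ leaves every compact subset of $\D^N$. Passing to a subsequence, we may assume that $m_{\alpha^{(j)}}\to m$. The $N$th monic orthogonal polynomials of the $m_{\alpha^{(j)}}$ have their zeros in $\D$, and their squared norms $\prod_l(1-|\alpha_l^{(j)}|^2)$ tend to $0$. Hence the support of $m$ consists of $k$ points for some $1\le k\le N$. Since $f_s(st_k)\notin f_s(\T)$, (B) shows that the $k$th coordinate of $\Psi_{s_j}(\alpha^{(j)})$ tends to infinity.

By the Szeg\H{o} recurrence, the $n$th coordinate of $\Psi_0(\alpha)$ is
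\[
-\cj{\alpha_{n-1}}\prod_{l<n}(1-|\alpha_l|^2)^{-1/2}.
\]
So $\Psi_0$ is a homeomorphism of $\D^N$ onto $\C^N$. The topological degree is invariant under proper homotopies. Therefore $\Psi_1$ has degree $\pm1$, and is onto. Now $f_1$ differs from $f$ only by a translation and a positive dilation. We conclude that, for some $\alpha$, the measure $\sigma_N:=f_*m_\alpha$ on $L$ satisfies $p_n(z_n;\sigma_N)=c_n$ for $n\le N$.

Finally, let $\sigma$ be a weak* limit of a subsequence of $(\sigma_N)$. Its support cannot consist of exactly $k$ points, by (B), because $p_k(z_k;\sigma_N)=c_k$ for all $N\ge k$. So $\sigma$ is nontrivial, and (A) gives $p_n(z_n;\sigma)=c_n$ for every $n$.
\end{proof}

\end{document}
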